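\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BP}{{\bf P}}
\newcommand{\BQ}{{\bf Q}}
\newcommand{\BE}{{\bf E}}
\newcommand{\BI}{{\bf I}}
\newcommand{\EQ}{{\bf E}^{\bf Q}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CR}{{\cal R}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Random matrices: The almost sure law of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the $n\times n$ corner of an infinite matrix with iid real sub-gaussian entries of mean 0 and variance 1. The variable $Y_n=\log|\det M_n|-\frac12\log(n-1)!$ obeys a central limit theorem, and Ferber, Montealegre and Vu asked whether it obeys the law of the iterated logarithm.

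We show that it does not, and we find the law that holds instead. Almost surely, $\limsup Y_n/\log n=1$ and $\liminf Y_n/\log n=-5/4$. We describe both envelopes by necessary and sufficient integral tests, which do not depend on the distribution of the entries. We also prove that $\max_{n\le N}\log(\det (M_n)^2/n!)$ equals $\log N-\frac32\log\log N$ up to a tight error, with the right tail familiar from the Fyodorov--Hiary--Keating conjecture.
\end{abstract}

\section{Introduction}

A sum of $n$ iid variables with mean 0 and variance 1 is typically of size $\sqrt n$, by the central limit theorem (CLT). If we follow one realization of the sums forever, the record values are slightly larger. The law of the iterated logarithm (LIL) puts them at $\sqrt{2\log\log n}$ standard deviations, and the Kolmogorov--Erd\H os integral test decides exactly which curves are crossed infinitely often.

Ferber, Montealegre and Vu \cite{FMV} proposed to look for such laws in random matrix theory. One fixes an infinite matrix $M_\infty=(\xi_{ij})_{i,j\ge1}$ with iid entries, and follows a parameter of its top left $n\times n$ corner $M_n$ as $n$ grows. They proved the LIL for the log-permanent of a 0/1 matrix. The first of their two open problems concerns the determinant.

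From now on the $\xi_{ij}$ are independent copies of a real sub-gaussian variable $\xi$ with mean 0 and variance 1; random signs are one example. Put
$$Y_n:=\log|\det M_n|-\tfrac12\log(n-1)!.$$
Then $Y_n/\sqrt{\frac12\log n}$ converges in distribution to $N(0,1)$. This CLT goes back to Girko \cite{Girko}, and was proved in this generality by Nguyen and Vu \cite{NV}; see also \cite{BPZ}.

\vskip2mm
\noindent{\bf Problem} \cite{FMV}{\bf .} Is there a LIL to go with this CLT?
\vskip2mm

A LIL would make the extreme values of $Y_n$ of order $\sqrt{\log n\log\log n}$. Our main result shows that they are much larger, and that they are not symmetric.

\begin{theorem}\label{thm:main}
With probability one,
$$\limsup_{n\to\infty}\frac{Y_n}{\log n}=1\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{Y_n}{\log n}=-\frac54 .$$
More precisely, with probability one,
$$\limsup_{n\to\infty}\frac{Y_n-\log n}{\log\log n}=-\frac14\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{Y_n+\frac54\log n}{\log\log n}=-1 .$$
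\end{theorem}

The theorem is a consequence of two exact integral tests, Theorems \ref{thm:upper} and \ref{thm:lower} below. As far as we know, even its first line is new for gaussian entries.

Here is an informal explanation of the constants. A random walk takes a bounded number of essentially different values between times $N$ and $2N$. In contrast, $Y_n$ behaves there like a log-correlated field on $N$ sites, with covariance about $\frac12\log(N/|n-n'|)$. Such a field reaches height $\log N$. The minimum comes from a different mechanism. With probability about $n^{-1/4}$, the first $n-1$ rows span a volume which is $n^{-1/2}$ times its usual size. With probability about $n^{-3/4}$, the last row then falls within distance $n^{-3/4}$ of their span.

\vskip2mm
\noindent{\bf Earlier work on nested minors.} Almost sure laws are well understood for the largest eigenvalue of a Hermitian matrix. Paquette and Zeitouni \cite{PZ} discovered a law of fractional logarithm for GUE, which was completed in \cite{BBBK} and extended to Wigner matrices in \cite{BCEHK}. For determinants, the closest work we know is that of Cipolloni, Erd\H os and Kolupaiev \cite{CEK}. They show that the log-characteristic polynomials of the minors of an iid matrix, integrated against test functions, converge to a gaussian field which is log-correlated in both the spectral parameter and the dimension. Their result does not address pointwise values or extremes.

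\vskip2mm
\noindent{\bf Earlier work on maxima.} Fyodorov, Hiary and Keating \cite{FHK} predicted the precise behavior of the maximum of a log-characteristic polynomial over the spectral parameter. Tightness of the centered maximum was proved for circular ensembles in \cite{CMN}, and the predicted tail was proved for the zeta function in \cite{ABR}. For matrices with general entries, see \cite{BLZ,CL} for the leading order of the maximum and \cite{CFG} for the critical chaos. Theorem \ref{thm:max} gives tightness and the order of the tail for the maximum over the dimension, for every sub-gaussian entry law.

\vskip2mm
\noindent{\bf Method.} We expose one row at a time, as in \cite{Girko,NV}. The barrier and change of measure arguments are adapted from branching processes \cite{Bramson,Aidekon}. For branching random walks, Hu and Shi \cite{HS} found a similar gap between the typical and the almost sure logarithmic corrections. We control errors along a walk by one random variable, in the spirit of \cite{BL,CHL}. Two features of our problem let these ideas work for general entries, with no comparison to a gaussian matrix. First, the critical exponential tilt is $\det(M_n)^2/n!$, which is the last term of an explicit martingale for every entry law. Second, $\det M_m$ is known once $m$ rows are exposed, so second moments reduce to conditional first moments.

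We do not prove that the centered maximum converges in distribution, and we do not address the second problem of \cite{FMV}, on linear eigenvalue statistics.

Section \ref{sec:general} contains the integral tests and the coupling lemma on which our analysis of large values rests. This lemma is proved in Section \ref{sec:coupling}. Sections \ref{sec:large} and \ref{sec:small} treat large and small values of the determinant, respectively. The Appendix states the tools we quote and proves the auxiliary estimates.

\section{More general statements and the main technical lemma}\label{sec:general}

Throughout, $c$ and $C$ are positive constants which depend only on the law of $\xi$ and may change from line to line. Dimensions are assumed to be sufficiently large, and $\log 0=-\infty$.

\subsection{Integral tests and the running maximum}

It is convenient to work with
$$Z_n:=\frac{\det(M_n)^2}{n!},\qquad\text{so that}\qquad\log Z_n=2Y_n-\log n .$$

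\begin{theorem}\label{thm:upper}
Let $y_n\ge1$ be a non-decreasing sequence. Then
$$\BP\Big[\log Z_n\ge\log n-\tfrac32\log\log n+y_n\ \text{ infinitely often}\Big]$$
equals $0$ if $\sum_n y_ne^{-y_n}/n<\infty$, and equals $1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\delta_n>0$ be a non-increasing sequence. Then
$$\BP\Big[|\det M_n|\le\delta_n\sqrt{n!}\ \text{ infinitely often}\Big]$$
equals $0$ if $\sum_n n^{3/4}\delta_n<\infty$, and equals $1$ otherwise.
\end{theorem}

Theorem \ref{thm:main} follows by taking, for large $n$,
$$y_n=(1\pm\epsilon)\log\log n\qquad\text{and}\qquad\delta_n=n^{-7/4}(\log n)^{-1\pm\epsilon}.$$
The tests also give all further terms. For instance, almost surely
$$\limsup_{n\to\infty}\frac{Y_n-\log n+\frac14\log\log n}{\log\log\log n}=1 .$$

The estimates behind Theorem \ref{thm:upper} determine the running maximum up to a tight error.

\begin{theorem}\label{thm:max}
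The random variables
$$Z_N^*:=\max_{n\le N}\log Z_n-\log N+\tfrac32\log\log N$$
satisfy $\lim_{y\to\infty}\limsup_{N\to\infty}\BP[|Z_N^*|>y]=0$. Moreover, for all large $N$ and all $1\le y\le\sqrt{\log N}$,
$$cye^{-y}\le\BP[Z_N^*>y]\le Cye^{-y}.$$
\end{theorem}

\subsection{Exposing the rows}

Let $M_{i,n}$ be the top left $i\times n$ block of $M_\infty$, and let $x_{i,n}$ be its last row. Let $\CF_i$ be generated by the first $i$ infinite rows, and write $\BP_i,\BE_i$ for conditioning on $\CF_i$. To construct couplings, we attach two independent uniform variables to each row and expose them with it.

Whenever a row $i\le n$ is under discussion, we write
$$k:=n-i+1,\qquad \varepsilon_k:=k^{-3/2}+n^{-1}+n^{-1/4}k^{-1}.$$
Note that $\sum_{k\le n}\varepsilon_k\le C$. Let $\Pi_{i,n}$ be the orthogonal projection of $\mathbb R^n$ onto $\ker M_{i-1,n}$, and put
$$a_{i,n}:=\frac{|\Pi_{i,n}x_{i,n}|^2}{k},\qquad Z_{i,n}:=\prod_{l\le i}a_{l,n}.$$
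The base times height formula gives $Z_{n,n}=Z_n$. On the event $Z_{i-1,n}>0$, the projection $\Pi_{i,n}$ has rank $k$. On this event, by the Hanson--Wright inequality, $a=a_{i,n}$ satisfies
\begin{equation}\label{eq:a}
\BE_{i-1}a=1,\qquad\BP_{i-1}[|a-1|>u]\le2e^{-ck\min(u,u^2)},\qquad\BE_{i-1}|a-1|^p\le C_pk^{-p/2}.
\end{equation}
In particular, $(Z_{i,n})_{0\le i\le n}$ is a martingale with mean 1, and $\BE Z_n^2\le n^C$. Expanding the square gives, on the same event,
$$\BE_{i-1}(a-1)^2=\frac2k+\frac{\BE\xi^4-3}{k^2}\sum_j(\Pi_{i,n})_{jj}^2 .$$
Call $\Pi_{i,n}$ {\it flat} if all its diagonal entries are at most $C_0(k/n+n^{-1/4})$, where $C_0$ is a large constant. If $\Pi_{i,n}$ is flat and $Z_{i-1,n}>0$, then
\begin{equation}\label{eq:var}
\BE_{i-1}(a-1)^2=2/k+O(\varepsilon_k).
\end{equation}
Let $\CD_n$ be the event that $\Pi_{1,n},\dots,\Pi_{n,n}$ are all flat. We show in the Appendix that
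\begin{equation}\label{eq:flat}
\BP[\CD_n^c]\le Ce^{-c\sqrt n}.
\end{equation}

Define a probability measure by $d\BQ_n:=Z_n\,d\BP$, and write $\EQ$ for its expectation. Its density on $\CF_i$ is $Z_{i,n}$. Thus $\EQ_{i-1}F=\BE_{i-1}[a_{i,n}F]$ for $\CF_i$-measurable $F$, and all the $a_{i,n}$ are positive $\BQ_n$-almost surely. By Cauchy--Schwarz, \eqref{eq:flat} holds for $\BQ_n$ as well.

\subsection{Coupling with a gaussian walk}

For $0\le s\le T$ put $d_T(s):=\min(s,T-s)$ and $f_T(s):=d_T(s)^{1/4}$. A {\it controlled walk} of length $T$ is a sequence $(g_s,\eta_s)_{1\le s\le T}$, adapted to a filtration $(\CH_s)$, such that
\begin{itemize}
\item $g_s$ has law $N(0,2\log2)$ and is independent of $\CH_{s-1}$;
\item $\eta_s\ge|g_s|$, and the conditional expectation of $\eta_s^{40}$ given $\CH_{s-1}$ is at most $C$.
\end{itemize}
The variable $\eta_s$ will bound all errors made at step $s$, and it may depend on $g_s$. We write
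$$G_s:=g_1+\dots+g_s,\qquad H:=1+\max_{1\le s\le T}(\eta_s-f_T(s))_+ .$$

Now let $N=2^L$, and let $n$ belong to the dyadic block $J_L:=\{N+1,\dots,2N\}$. Set $r_s:=N2^{-s}$ for $1\le s<L$, and $r_L:=0$. We observe the martingale when $r_s$ rows remain:
$$i_s:=n-r_s,\qquad W_s(n):=\log Z_{n-r_s,n}-s\log2\qquad(1\le s\le L).$$
In particular, $W_L(n)=\log(Z_n/N)$. For $1\le s<L$, let $n_s$ be the least multiple of $r_s/2$ which is at least $n$. It lies in $J_L$, and it plays the role of the ancestor of $n$ in generation $s$.

\begin{lemma}[Coupling lemma]\label{lem:coupling}
Let $n\in J_L$ and $0\le m\le N/2$. Put $i_0:=m$ and $W_0(n):=\log Z_{m,n}$. Under $\BQ_n$ there is a controlled walk of length $L$, for the filtration $\CH_s=\CF_{i_s}$, such that on $\CD_n$
\begin{equation}\label{eq:c1}
|W_s(n)-W_{s-1}(n)-g_s|\le\frac{\eta_s}{(1+d_L(s))^2}\qquad(1\le s\le L).
\end{equation}
If $m=0$, then in addition
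\begin{equation}\label{eq:c2}
|W_s(n_s)-W_s(n)|\le\sum_{u=1}^{s+1}\frac{\eta_u}{(s+2-u)^2}\qquad(1\le s<L).
\end{equation}
\end{lemma}

We will use \eqref{eq:c1} in the following form. For $0\le q<t\le L$, the steps $q+1,\dots,t$ form a controlled walk of length $t-q$, which has its own variable $H$. Since $d_{t-q}(s-q)\le d_L(s)$, we have $\eta_s\le H+f_L(s)$ for these steps. Summing \eqref{eq:c1}, we get on $\CD_n$
\begin{equation}\label{eq:c3}
|W_s(n)-W_q(n)-(G_s-G_q)|\le C_1H\qquad(q\le s\le t).
\end{equation}

Errors of size $H$ change barrier probabilities by only a constant factor. This is the content of the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:ballot}
Consider a controlled walk of length $T\ge1$, and let $x\ge1$ and $0\le\theta\le1$. The following bounds hold, also conditionally on $\CH_0$.
\begin{enumerate}[(a)]
\item For $\alpha\ge1$, let $\CE(x,\alpha)$ be the event that
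$$G_s\le x-\theta s+\alpha(H+f_T(s))\ \text{ for all }s\le T,\qquad G_T\ge x-\theta T-\alpha H .$$
Then $\BP[\CE(x,\alpha)]\le\BE[H\,\BI_{\CE(x,\alpha)}]\le C_\alpha xT^{-3/2}$.
\item There is a constant $h_0$ such that, whenever $\max(x,\theta T)\le\sqrt T$,
$$\BP\big[H\le h_0,\ \ G_s\le x-\theta s-f_T(s)\text{ for all }s\le T,\ \ G_T\ge x-\theta T-2\big]\ge cxT^{-3/2}.$$
\end{enumerate}
\end{lemma}

\section{Proof of the coupling lemma}\label{sec:coupling}

We work under $\BQ_n$ and write $a_i=a_{i,n}$. Step $s$ consists of the rows $i\in I_s:=(i_{s-1},i_s]$, and $\sum_{i\in I_s}1/k\le C$ for every $s$. We will take
$$\eta_s:=|g_s|+\eta_s^{(1)}+\eta_s^{(2)}+\eta_s^{(3)} .$$
Each of the last three terms accounts for one source of error. Each is $\CH_s$-measurable and has bounded 40th moment given $\CH_{s-1}$.

\vskip2mm
\noindent{\bf Oscillation within a step.} By \eqref{eq:a},
\begin{equation}\label{eq:pm}
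\EQ_{i-1}a_i^{-1}\le1\le\EQ_{i-1}a_i\le1+C/k .
\end{equation}
Hence $V_i:=Z_{i,n}/Z_{i_{s-1},n}$, $i\in I_s$, is a submartingale with bounded conditional mean, and $1/V_i$ is a positive supermartingale. By the maximal inequalities, $\eta_s^{(1)}:=\max_{i\in I_s}|\log V_i|$ satisfies
$$\BQ_n[\eta_s^{(1)}>u\mid\CH_{s-1}]\le Ce^{-u}.$$

\vskip2mm
\noindent{\bf Gaussian approximation.} Let $1<s<L$, so that $k$ runs over $(r_s,2r_s]$. Put $v_k:=\log\frac k{k-1}$ and $\rho:=2^{-d_L(s)/2}$. Then
$$\sum_{i\in I_s}v_k=\log2,\qquad\sum_{i\in I_s}\varepsilon_k\le C\big(r_s^{-1/2}+r_s/N+N^{-1/4}\big)\le C\rho .$$
Let $X_i:=\log a_i$ if $\Pi_{i,n}$ is flat. Otherwise let $X_i$ be an independent $N(v_k,2v_k)$ variable, made from the first auxiliary variable of row $i$. Put $S_s:=\sum_{i\in I_s}X_i-\log2$. On $\CD_n$ we have $S_s=W_s(n)-W_{s-1}(n)$.

For $\zeta=1+\ii t$ with $t$ real, and for all $a\ge0$,
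$$\big|a^\zeta-1-\zeta(a-1)-\tfrac12\zeta(\zeta-1)(a-1)^2\big|\le C|\zeta|^3|a-1|^3 .$$
This is Taylor's theorem for $a\ge1/2$, and the triangle inequality for $a<1/2$. If $\Pi_{i,n}$ is flat, then $\EQ_{i-1}e^{\ii tX_i}=\BE_{i-1}a_i^\zeta$. Since $\zeta(\zeta-1)=\ii t-t^2$, the estimates \eqref{eq:a} and \eqref{eq:var} give
$$\big|\EQ_{i-1}e^{\ii tX_i}-e^{(\ii t-t^2)v_k}\big|\le C(1+|t|)^4\varepsilon_k .$$
If $\Pi_{i,n}$ is not flat, the left side is zero. The numbers $e^{(\ii t-t^2)v_k}$ are deterministic and have modulus at most 1. We may therefore replace the factors $e^{\ii tX_i}$ by them one at a time, starting from the last, and obtain
$$\big|\EQ[e^{\ii tS_s}\mid\CH_{s-1}]-e^{-t^2\log2}\big|\le C(1+|t|)^4\rho .$$
By \eqref{eq:pm}, which also holds with $e^{X_i}$ in place of $a_i$, we have $\EQ[e^{|S_s|}\mid\CH_{s-1}]\le C$. So the left side is also at most $C|t|$.

Let $F$ be the conditional distribution function of $S_s$ given $\CH_{s-1}$, and let $\Phi$ be the distribution function of $N(0,2\log2)$. Esseen's smoothing inequality with cutoff $\rho^{-1/5}$ yields $\sup|F-\Phi|\le C\rho^{1/5}$. Define $g_s$ by the conditional quantile coupling of $F$ with $\Phi$, using the second auxiliary variable of row $i_s$ to split atoms. The conditional law of $g_s$ is $\Phi$, so $g_s$ is independent of $\CH_{s-1}$. Both distributions have exponential tails, and so
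$$\EQ[|S_s-g_s|\mid\CH_{s-1}]=\int|F-\Phi|\le C\rho^{1/6}.$$
By Cauchy--Schwarz between the first and the 79th moments, the conditional 40th moment of $S_s-g_s$ is at most $C\rho^{1/12}$. Hence
$$\eta_s^{(2)}:=(1+d_L(s))^2|S_s-g_s|$$
has bounded conditional 40th moment.

For $s\in\{1,L\}$, let $S_s:=W_s(n)-W_{s-1}(n)$, let $g_s$ be an independent gaussian, and define $\eta^{(2)}_s$ by the same formula. The moment bound holds because $d_L(s)\le1$ and $|S_s|\le\eta_s^{(1)}+1$. This proves \eqref{eq:c1}.

\vskip2mm
\noindent{\bf Comparison with the ancestors.} If $m>0$, set $\eta^{(3)}_s:=0$. Suppose that $m=0$, and fix $1\le s<L$. Put
$$b:=n_s-n<r_s/2,\qquad j_s:=n_s-r_s\in[i_s,i_{s+1}].$$
Consider a row $i\le j_s$. Then $k>r_s/2>b$. Write $a=a_{i,n}$ and $a'=a_{i,n_s}$. After padding with zeros, $\ker M_{i-1,n}$ is a subspace of $\ker M_{i-1,n_s}$, and their dimensions are $k$ and $k+b$. Therefore
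$$(k+b)a'=ka+U,$$
where $U$ is the squared length of the image of $x_{i,n_s}$ under an $\CF_{i-1}$-measurable projection of rank $b$. It follows that $a\le2a'$ and that $(k+b)(a-a')=b(a-1)-(U-b)$. As $U$ has conditional mean $b$ and conditional variance at most $Cb$, we get $\BE_{i-1}(a-a')^2\le Cb/k^2$.

We have $\EQ_{i-1}[a'/a]\le\BE_{i-1}a'=1$. In the other direction, we use $a^2/a'=2a-a'+(a-a')^2/a'$, with $0/0=0$, together with $|a-a'|\le a'$. This gives
$$\EQ_{i-1}\frac a{a'}=1+\BE_{i-1}\frac{(a-a')^2}{a'}\le1+2\BE_{i-1}(a-a')^2+\BP_{i-1}[a'<\tfrac12]\le1+\frac{Cr_s}{k^2}.$$

For $1\le u\le s+1$ define
$$\Delta_{u,s}:=\sum_{i\in I_u,\ i\le j_s}\log\frac{a_{i,n}}{a_{i,n_s}} .$$
The sum of $r_s/k^2$ over these rows is at most $C2^{u-s}$. Multiplying the one-row bounds, we find that $\EQ[\cosh\Delta_{u,s}-1\mid\CH_{u-1}]\le C2^{u-s}$. Consequently
$$\EQ[\Delta_{u,s}^{40}\mid\CH_{u-1}]\le C2^{u-s}.$$
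By Minkowski's inequality, the $\CH_u$-measurable variable
$$\eta_u^{(3)}:=\sum_{s=\max(1,u-1)}^{L-1}(s+2-u)^2|\Delta_{u,s}|$$
has bounded conditional 40th moment. Finally,
$$W_s(n_s)-W_s(n)=\log\frac{Z_{j_s,n}}{Z_{i_s,n}}-\sum_{u=1}^{s+1}\Delta_{u,s},$$
and the first term on the right is at most $\eta^{(1)}_{s+1}$ in absolute value. This proves \eqref{eq:c2}. \qed

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:max}}\label{sec:large}

We first work in one block $J_L$, with $N=2^L$. Put
$$\theta:=\frac{3\log L}{2L},\qquad\lambda_L:=\log N-\theta L,\qquad\psi(y):=ye^{-y}.$$
For $n\in J_L$ we have $\log n-\frac32\log\log n=\lambda_L+O(1)$. The function $\psi$ decreases on $[1,\infty)$. Since $(\log t)/t$ decreases for $t\ge3$,
\begin{equation}\label{eq:theta}
e^{\theta t}\le Ct^{3/2}\qquad(1\le t\le L).
\end{equation}

\subsection{Upper bound}

We claim that for every $y\ge1$,
\begin{equation}\label{eq:blockupper}
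\BP\Big[\max_{n\in J_L}\log Z_n>\lambda_L+y\Big]\le C\psi(y).
\end{equation}

Let $\Gamma_t:=\{n_t:n\in J_L\}$ for $t<L$, and let $\Gamma_L:=J_L$. Then $|\Gamma_t|\le2^{t+1}$. Define the barrier
$$B(s):=y-\theta s+f_L(s).$$
The event in \eqref{eq:blockupper} says that $W_L(n)>B(L)$ for some $n\in\Gamma_L$. Consider the least $t\ge1$ such that $W_t(n)>B(t)$ for some $n\in\Gamma_t$. For this pair $(t,n)$, the event
$$\CC_{t,n}:=\{W_t(n)>B(t),\ \text{ and }\ W_s(n_s)\le B(s)\text{ for }1\le s<t\}$$
occurs. This event belongs to $\CF_{i_t}$, because $n_s-r_s\le i_{s+1}$. On it, $Z_{i_t,n}\ge2^te^{B(t)}$. Hence
\begin{equation}\label{eq:tilt}
\BP[\CC_{t,n}]\le2^{-t}e^{-B(t)}\BQ_n[\CC_{t,n}].
\end{equation}

Apply Lemma \ref{lem:coupling} with $m=0$, and let $H$ refer to the first $t$ steps of the walk. For $u,s\le t$ we have $\eta_u\le H+f_t(s)+|s-u|^{1/4}$. So on $\CD_n$, the estimates \eqref{eq:c2} and \eqref{eq:c3} give
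$$|W_s(n_s)-G_s|\le C(H+f_t(s))\quad(1\le s<t),\qquad|W_t(n)-G_t|\le C_1H .$$
Also $f_L(s)\le f_L(t)+f_t(s)$, and $G_t\le G_{t-1}+H$. It follows that $\CC_{t,n}\cap\CD_n$ is contained in the event $\CE(x,\alpha)$ of Lemma \ref{lem:ballot}, with $T=t$, $x=y+f_L(t)$ and a constant $\alpha$. Since $\BQ_n[\CD_n^c]\le Ce^{-c\sqrt N}\le Ct^{-3/2}$, we obtain
$$\BQ_n[\CC_{t,n}]\le C(y+f_L(t))\,t^{-3/2}.$$
Now sum \eqref{eq:tilt} over $n\in\Gamma_t$ and over $t$, and use \eqref{eq:theta}. The probability in \eqref{eq:blockupper} is at most
$$C\sum_{t=1}^L(y+f_L(t))\,e^{-y-f_L(t)}\,e^{\theta t}t^{-3/2}\le C\psi(y),$$
as claimed.

\subsection{Lower bound}

Let $1\le y\le\sqrt L$, and set $K:=3+(C_1+1)h_0$. For $n\in J_L$, let $\CA_n\in\CF_n$ be the event that $\CD_n$ holds and
$$W_1(n)\le K,\qquad W_s(n)\le y-\theta s-f_L(s)+K\ \ (1\le s\le L),\qquad W_L(n)\ge y-\theta L-K .$$
On this event,
\begin{equation}\label{eq:height}
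|\log Z_n-\lambda_L-y|\le K .
\end{equation}

We first bound the probability of $\CA_n$ from below. Let $0\le m\le N/2$. Call $n$ {\it typical at time $m$} if
$$|Z_{m,n}-1|\le\tfrac12\qquad\text{and}\qquad\BQ_n[\CD_n^c\mid\CF_m]\le L^{-2}.$$
Every $n$ is typical at time 0. Suppose that $n$ is typical at time $m$, and take the walk from Lemma \ref{lem:coupling}. On the intersection of $\CD_n$ with the event in Lemma \ref{lem:ballot}(b), for $T=L$ and $x=y$, we have $|G_1|\le h_0$. By \eqref{eq:c3}, we also have $|W_s(n)-G_s|\le1+C_1h_0$ for all $s$. So this intersection is contained in $\CA_n$, and
$$\BQ_n[\CA_n\mid\CF_m]\ge cyL^{-3/2}-L^{-2}.$$
By \eqref{eq:height}, we conclude that for $n$ typical at time $m$,
\begin{equation}\label{eq:first}
\BP_m[\CA_n]=Z_{m,n}\,\EQ_m[Z_n^{-1}\BI_{\CA_n}]\ge c\psi(y)/N .
\end{equation}

Next we bound conditional probabilities from above. Fix $1\le s<L$, condition on $\CF_{i_s}$, and put
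$$T:=L-s,\qquad x:=y-\theta s+K+1-W_s(n).$$
If $\CA_n$ has positive conditional probability, then $Z_{i_s,n}>0$ and $x\ge1+f_L(s)$. When $s=1$, we also have $x\ge y$. By \eqref{eq:c3}, on $\CA_n$ the last $T$ steps of the walk satisfy $\CE(x,\alpha)$ with $\alpha=C_1+2K+1$. Furthermore, on $\CA_n$,
$$Z_{i_s,n}/Z_n=2^{-T}e^{W_s(n)-W_L(n)}\le Cr_s^{-1}e^{-x+\theta T}.$$
Lemma \ref{lem:ballot}(a) and \eqref{eq:theta} now give
\begin{equation}\label{eq:cond}
\BP_{i_s}[\CA_n]\le Cr_s^{-1}e^{-x+\theta T}\,xT^{-3/2}\le C\psi(x)/r_s\le C\psi(1+f_L(s))/r_s .
\end{equation}
Since $i_1>N/2$, the case $s=1$ shows that
\begin{equation}\label{eq:far}
\BP_m[\CA_n]\le C\psi(y)/N\qquad(m\le N/2).
\end{equation}

For arbitrary $m$ and $n\ge m+2$, let $s$ be the least index with $r_s\le n-m$. Then $s<L$ and $m\le i_s$, and at most $2r_s$ elements $n\in J_L$ share a given $s$. So \eqref{eq:cond} implies that for every $m$,
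\begin{equation}\label{eq:near}
\sum_{n\in J_L,\ n>m}\BP_m[\CA_n]\le1+C\sum_{s=1}^{L-1}\psi(1+f_L(s))\le C .
\end{equation}

\subsection{Combining the blocks}

We use the following form of the second Borel--Cantelli lemma, here and in Section \ref{sec:small}.

\begin{lemma}\label{lem:BC}
Let $E_n$ be Borel sets, and let $\CA_n\in\CF_n$ be any events with $\CA_n\subset\{Z_n\in E_n\}$. Put $p_L:=\sum_{n\in J_L}\BP[\CA_n]$, and suppose that $\sum_Lp_L=\infty$. Suppose also that
$$\sum_{n\in J_L,\ n>m}\BP_m[\CA_n]$$
is at most $C$ for all $m$, and at most $Cp_L$ for $m\le2^{L-1}$. Then almost surely $Z_n\in E_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $S$ count the events $\CA_n$ which occur in the first $R$ blocks. For $m\in J_l$, use the first bound in the blocks $l$ and $l+1$, and the second bound in all later blocks. This gives $\BE S^2\le C\BE S+C(\BE S)^2$. As $\BE S\to\infty$ with $R$, the Kochen--Stone lemma shows that $\{Z_n\in E_n\text{ infinitely often}\}$ has positive probability. A permutation of finitely many rows of $M_\infty$ leaves $Z_n$ unchanged for all large $n$. The rows are iid, so by the Hewitt--Savage zero-one law the probability is 1.
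\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By monotonicity, the series in the theorem converges if and only if $\sum_L\psi(y_{2^L})$ does. If it converges, then $y_n\to\infty$. We apply \eqref{eq:blockupper} with $y=y_{2^L}-C$, followed by the Borel--Cantelli lemma.

Suppose that it diverges. In block $L$, use the events $\CA_n$ with $y=y_{2^{L+1}}+K'$. By \eqref{eq:height}, if the constant $K'$ is large enough, then $\CA_n$ implies the inequality in the theorem. If $y>\sqrt L$, take the $\CA_n$ to be empty instead. This does not affect divergence, because $\sum_L\psi(\sqrt L)<\infty$. The hypotheses of Lemma \ref{lem:BC} now follow from \eqref{eq:first} with $m=0$, \eqref{eq:far} and \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix a large constant $L_0$. For $L_0\le l\le L$ we have $\lambda_L-\lambda_l\ge(L-l)/2$. We use \eqref{eq:blockupper} for these blocks, and Markov's inequality for $n\le2^{L_0}$. For $y\ge1$ this gives
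$$\BP\Big[\max_{n\le2^{L+1}}\log Z_n>\lambda_L+y\Big]\le2^{L_0}e^{-y}+C\sum_{j\ge0}\psi(y+j/2)\le C\psi(y),$$
which implies the upper bound on the tail.

For the lower bound, put $S_L:=\sum_{n\in J_L}\BI_{\CA_n}$. For $m\le2^{L-1}$, \eqref{eq:near} gives $\BE_mS_L^2\le C\BE_mS_L$. By Cauchy--Schwarz,
\begin{equation}\label{eq:PZ}
\BP_m[S_L>0]\ge c\,\BE_mS_L .
\end{equation}
Take $m=0$ and the largest $L$ with $2^{L+1}\le N$. Define the $\CA_n$ with $y+K'$ in place of $y$, for a large constant $K'$. This is allowed because $\sqrt{\log N}+K'\le\sqrt L$ for large $N$. Then \eqref{eq:height}, \eqref{eq:first} and \eqref{eq:PZ} give $\BP[Z_N^*>y]\ge c\psi(y)$.

It remains to show that $Z_N^*$ is unlikely to be very negative. Define the $\CA_n$ with $y=1$. Fix an integer $q\ge2$, and let $m=2^{L-q+1}$, which is the last element of $J_{L-q}$. For $n\in J_L$, \eqref{eq:a} gives $\BE(Z_{m,n}-1)^2\le C2^{-q}$. Also,
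$$\BP\big[Z_{m,n}\ge\tfrac12,\ \BQ_n[\CD_n^c\mid\CF_m]>L^{-2}\big]\le2L^2\BQ_n[\CD_n^c]=o(1).$$
So with probability at least $1-C2^{-q}-o(1)$, at least half of the $n\in J_L$ are typical at time $m$. In that case $\BP_m[S_L>0]\ge c_0$ by \eqref{eq:first} and \eqref{eq:PZ}, where $c_0>0$ does not depend on $q$.

Fix $R$, and apply this successively to the blocks with indices $L-(R-1)q,\dots,L-q,L$. A success in any one of them gives some $n\le2^{L+1}$ with $\log Z_n\ge\lambda_L-Rq-K$. Therefore
$$\BP\Big[\max_{n\le2^{L+1}}\log Z_n<\lambda_L-Rq-K\Big]\le(1-c_0)^R+CR2^{-q}+o(1).$$
We finish by choosing first $R$ and then $q$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:small}

Small values of the determinant require estimates at scales where a discrete entry law could be felt. Let $c_1>0$ be the constant in Theorem \ref{thm:RV}. Call a subspace of $\mathbb R^d$ {\it unstructured} if each of its vectors $v$ with $|v|\le e^{c_1d}$ satisfies
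$$\dist(v,\mathbb Z^d)\ge c_1\min(|v|,\sqrt d).$$

Fix $n$, write $a_i=a_{i,n}$, and put $\tau:=e^{-n^{1/3}}$. Let $\CR_i\in\CF_{i-1}$ be the event that $\Pi_{i,n}$ is flat and, in addition,
\begin{itemize}
\item $\ker M_{i-1,i+1}$ is unstructured, if $n/2<i<n$;
\item $\ker M_{n-1,n}$ is unstructured, if $i=n$.
\end{itemize}
By \eqref{eq:flat} and Theorem \ref{thm:RV}, $\BP[\bigcup_i\CR_i^c]\le Ce^{-c\sqrt n}$. We prove in the Appendix that on $\CR_i\cap\{Z_{i-1,n}>0\}$,
\begin{align}
\BP_{i-1}[a_i\le u]&\le Cku &&(i<n,\ u\ge\tau),\label{eq:sb1}\\
\BP_{n-1}[a_n\le u^2]&\le C(u+\tau)&&(i=n,\ u\ge0),\label{eq:sb2}\\
\BP_{n-1}[a_n\le u^2]&\ge c(u-\tau)&&(i=n,\ 0\le u\le1).\label{eq:sb3}
\end{align}

\subsection{Upper bound}

Let $\gamma\in\{1/2,2/3\}$ and $i<n$. We claim that on $\CR_i\cap\{Z_{i-1,n}>0\}$,
\begin{equation}\label{eq:neg}
\BE_{i-1}[a_i^{-\gamma};\,a_i\ge\tau]=\exp\Big(\frac{\gamma(\gamma+1)}k+O(\varepsilon_k)\Big).
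\end{equation}
Indeed, \eqref{eq:sb1} gives $\BE_{i-1}[a_i^{-3/4};a_i\ge\tau]\le Ck$. By H\"older's inequality and \eqref{eq:a}, the range $\tau\le a_i<1/2$ contributes $O(e^{-ck})$. On the range $a_i\ge1/2$, we expand $a_i^{-\gamma}$ to second order around 1 and use \eqref{eq:a} and \eqref{eq:var}. This shows that the left side of \eqref{eq:neg} is $1+\gamma(\gamma+1)/k+O(\varepsilon_k)$. It is also bounded below by a positive constant, since $\BP_{i-1}[\tau\le a_i\le2]\ge\frac12-Cn\tau$. The claim follows.

For $0\le i<n$, let $U_i:=Z_{i,n}^{-1/2}$ if $\CR_l$ holds and $a_l\ge\tau$ for all $l\le i$. Otherwise let $U_i:=0$. Put $w_i:=(n-i)/n$. By \eqref{eq:neg}, both $w_i^{3/4}U_i$ and $w_i^{10/9}U_i^{4/3}$ become supermartingales after multiplication by deterministic factors lying between two positive constants. So for every stopping time $\sigma\le n-1$,
\begin{equation}\label{eq:super}
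\BE[U_{n-1}\mid\CF_\sigma]\le Cn^{3/4}w_\sigma^{3/4}U_\sigma,\qquad\BE[w_\sigma^{10/9}U_\sigma^{4/3}]\le C .
\end{equation}

Let $\CG_n:=\{U_{n-1}>0\}\cap\CR_n$. Applying \eqref{eq:sb1} at the first index where a condition fails, we get $\BP[\CG_n^c]\le Cn^2\tau$. On $\CG_n$, the inequality $Z_n\le\delta^2$ is equivalent to $a_n\le(\delta U_{n-1})^2$. Thus \eqref{eq:sb2} and \eqref{eq:super} give, for every $\delta>0$,
$$\BP[Z_n\le\delta^2]\le C\delta\,\BE U_{n-1}+Cn^2\tau\le C\delta n^{3/4}+Cn^2\tau .$$
The Borel--Cantelli lemma now proves the convergent case of the theorem.

\subsection{Lower bound}

By H\"older's inequality and \eqref{eq:super}, $\BE[U_{i-1};\CR_i^c]\le Ce^{-c\sqrt n}$ for all $i\le n$. Hence \eqref{eq:neg} gives, for $i<n$,
$$\BE U_i\ge e^{3/(4k)-C\varepsilon_k}\big(\BE U_{i-1}-Ce^{-c\sqrt n}\big).$$
Iterating, we obtain $\BE[U_{n-1};\CR_n]\ge cn^{3/4}$.

To control correlations, we discard the paths on which $U_i$ is too large. Let $\sigma$ be the first $i<n$ with $U_i>K_1w_i^{-3/2}$, and let $\sigma=\infty$ if there is no such $i$. When $\sigma$ is finite, $U_\sigma\le K_1^{-1/3}w_\sigma^{1/2}U_\sigma^{4/3}$. Since $5/4>10/9$, the two bounds in \eqref{eq:super} give
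$$\BE[U_{n-1};\sigma<\infty]\le CK_1^{-1/3}n^{3/4}\,\BE[w_\sigma^{5/4}U_\sigma^{4/3};\sigma<\infty]\le CK_1^{-1/3}n^{3/4}.$$
We fix the constant $K_1$ so large that
\begin{equation}\label{eq:mass}
\BE[U_{n-1};\,\CR_n,\ \sigma=\infty]\ge cn^{3/4}.
\end{equation}

Now let $n\in J_L$, $N=2^L$ and $N^{-3}\le\delta\le N^{-7/4}$. Define
$$\CB_n:=\CG_n\cap\{\sigma=\infty\}\cap\{Z_n\le\delta^2\}\in\CF_n .$$
If $\sigma=\infty$, then $\delta U_{n-1}\le K_1\delta n^{3/2}\le1$. So \eqref{eq:sb3} and \eqref{eq:mass} give $\BP[\CB_n]\ge c\delta N^{3/4}$, and therefore
\begin{equation}\label{eq:pL}
p_L:=\sum_{n\in J_L}\BP[\CB_n]\ge c\delta N^{7/4}.
\end{equation}
For $m<n$, the event $\CB_n$ requires that $U_m\le K_1w_m^{-3/2}$. By \eqref{eq:sb2} and \eqref{eq:super},
$$\BP_m[\CB_n]\le C\delta n^{3/4}w_m^{-3/4}+C\tau\le C\delta N^{3/2}(n-m)^{-3/4}.$$
Summing over $n$, we get for every $m$
\begin{equation}\label{eq:Bcond}
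\sum_{n\in J_L,\ n>m}\BP_m[\CB_n]\le C\delta N^{7/4}\le C\min(1,p_L).
\end{equation}

Suppose that $\sum n^{3/4}\delta_n=\infty$. In block $L$ take $\delta=\min(\delta_{2N},N^{-7/4})$. By monotonicity, $\sum_L\delta N^{7/4}=\infty$. The blocks with $\delta<N^{-3}$ contribute a finite amount to this sum, and in those blocks we take the $\CB_n$ to be empty. By \eqref{eq:pL} and \eqref{eq:Bcond}, Lemma \ref{lem:BC} applies to the events $\CB_n$ with $E_n=[0,\delta_n^2]$. This proves the divergent case. \qed

\section{Appendix}

\subsection*{Quoted results}

\begin{theorem}[Hanson--Wright inequality; \cite{RVHW}]
Let $x$ be a vector of independent copies of $\xi$, and let $A$ be a deterministic matrix. Then for $u>0$,
$$\BP[|x^TAx-\tr A|>u]\le2\exp\Big(-c\min\big(u^2/\|A\|_{\rm HS}^2,\ u/\|A\|\big)\Big).$$
\end{theorem}

The next statement is the case of codimensions 1 and 2 of Rudelson and Vershynin's bound on the least common denominator of a random subspace.

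\begin{theorem}[{\cite[Theorem 4.3]{RV}}]\label{thm:RV}
There is $c_1>0$ such that for $r\in\{1,2\}$ and all large $d$, the following holds with probability at least $1-e^{-c_1d}$. Every $v\in\ker M_{d-r,d}$ with $|v|\le e^{c_1d}$ satisfies $\dist(v,\mathbb Z^d)\ge c_1\min(|v|,\sqrt d)$.
\end{theorem}

\begin{lemma}[Esseen's inequalities]
Let $V$ be a random vector in $\mathbb R^r$, $r\in\{1,2\}$, with characteristic function $\varphi$. Then for $u>0$,
$$\BP[|V|\le u]\le Cu^r\int_{|t|\le1/u}|\varphi(t)|\,dt .$$
If $r=1$ and $R>0$, then the distribution functions of $V$ and $N(0,\nu)$ differ by at most
$$C\int_0^R|\varphi(t)-e^{-\nu t^2/2}|\,\frac{dt}t+\frac C{R\sqrt\nu}.$$
\end{lemma}

\begin{lemma}[Kochen--Stone; \cite{KS}]
Let $S_j$ count how many of the first $j$ events of a sequence occur. If $\BE S_j\to\infty$, then infinitely many of the events occur with probability at least $\limsup_j(\BE S_j)^2/\BE S_j^2$.
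\end{lemma}

\subsection*{Proof of \eqref{eq:flat}}

This is a standard resolvent argument. The case $i=1$ is trivial, so let $i\ge2$. Let $X=M_{i-1,n}$ have columns $v_1,\dots,v_n$, and put
$$z:=\sqrt n,\qquad R:=(XX^T+z)^{-1},\qquad R_j:=(XX^T-v_jv_j^T+z)^{-1}.$$
In the positive semidefinite order, $\Pi_{i,n}\le z(X^TX+z)^{-1}=I-X^TRX$. The last matrix has trace $k+z\tr R$, and its diagonal entries are
$$\pi_j:=1-v_j^TRv_j=(1+v_j^TR_jv_j)^{-1}.$$
The matrix $R_j$ is independent of $v_j$. It satisfies $\|R_j\|\le1/z$, $\|R_j\|_{\rm HS}^2\le\tr R_j/z$ and $0\le\tr R_j-\tr R\le1/z$. By the Hanson--Wright inequality, with probability at least $1-2ne^{-cz}$ we have
$$|v_j^TR_jv_j-\tr R_j|\le\tfrac12(1+\tr R_j)\qquad\text{for all }j .$$
In that case every $\pi_j$ is within a constant factor of $\bar\pi:=(1+\tr R)^{-1}$. Summing over $j$ gives $n\bar\pi\le C(k+z/\bar\pi)$, and so $\bar\pi\le C(k/n+\sqrt{z/n})$. Thus $\Pi_{i,n}$ is flat. A union bound over $i$ completes the proof. \qed

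\subsection*{Proof of Lemma \ref{lem:ballot}}

\noindent{\bf Gaussian estimates.} We begin with two ballot estimates of a well-known type, and include a short proof. For $x,z\ge1$,
\begin{equation}\label{eq:G+}
\BP\big[G_s\le x-\theta s+z+\alpha f_T(s)\text{ for all }s\le T,\ \ G_T\ge x-\theta T-z\big]\le C_\alpha xz^3T^{-3/2}.
\end{equation}
If moreover $\max(x,\theta T)\le\sqrt T$, then
\begin{equation}\label{eq:G-}
\BP\big[G_s\le x-\theta s-f_T(s)\text{ for all }s\le T,\ \ G_T\ge x-\theta T-2\big]\ge cxT^{-3/2}.
\end{equation}

Let $\beta$ be a Brownian bridge from 0 to 0 on $[0,T]$, with variance parameter $\nu=2\log2$. Let $\ell$ be a linear function with endpoint values $\ell_0,\ell_T>0$. Let $f$ interpolate $f_T$ linearly between the integers. Then $f$ is concave, and the positive measure $\mu:=-f''$ on $(0,T)$ satisfies
$$\int(f')^2\le C,\qquad\int\sqrt{d_T}\,d\mu=\int f'\,(\sqrt{d_T})'\le C .$$

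Put $p(\alpha):=\BP[\beta\le\ell+\alpha f\text{ on }[0,T]]$. By reflection, $p(0)=1-e^{-2\ell_0\ell_T/(\nu T)}$. Given $\beta\le\ell$, the process $\ell-\beta$ is a three-dimensional Bessel bridge. That is, it is the norm of a Brownian bridge in $\mathbb R^3$ from a point of norm $\ell_0$ to a random point of norm $\ell_T$. Hence $\BE[\beta_s\mid\beta\le\ell]\ge-C\sqrt{d_T(s)}$. For $\alpha>0$, the Cameron--Martin formula and Jensen's inequality give
$$p(-\alpha)=\BE\Big[\exp\Big(\frac\alpha\nu\int\beta\,d\mu-\frac{\alpha^2}{2\nu}\int(f')^2\Big);\ \beta\le\ell\Big]\ge c_\alpha p(0).$$
Gaussian measures are log-concave, so $p$ is log-concave. Therefore
$$p(\alpha)\le p(0)^2/p(-\alpha)\le C_\alpha p(0).$$

Suppose that $\beta\le\ell+\alpha f$ at the integers. Given the values at the integers, the probability that $\beta\le\ell+1+(\alpha+1)f$ everywhere is at least
$$\prod_{s<T}\big(1-e^{-2(1+f(s))(1+f(s+1))/\nu}\big)\ge c .$$
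So $\beta\le\ell+\alpha f$ holds at the integers with probability at most $C_\alpha(\ell_0+1)(\ell_T+1)/T$.

Now condition on $G_T$, and write $G_s=\beta_s+sG_T/T$. In \eqref{eq:G+}, the endpoint $G_T$ lies in an interval of length $2z$, which has probability at most $CzT^{-1/2}$. We may then take $\ell_0=x+z$ and $\ell_T=2z$. For \eqref{eq:G-}, restrict $G_T$ to $[x-\theta T-2,x-\theta T-1]$, which has probability at least $cT^{-1/2}$. We then use $p(-1)\ge cx/T$, with $\ell_0=x$ and $\ell_T=1$.

\vskip2mm
\noindent{\bf Part (a).} The case $T=1$ is trivial, so let $T\ge2$. Write $\CE=\CE(x,\alpha)$. By \eqref{eq:G+}, the event $\CE\cap\{H<2\}$ has probability at most $C_\alpha xT^{-3/2}$.

Let $h\ge2$ be an integer, and suppose that $\CE$ holds and $h\le H<h+1$. Then $|g_s|\le h+f_T(s)$ for all $s$, and there is an index $q$ with
$$\eta_q\ge u:=h-1+f_T(q).$$
Given $\CH_{q-1}$, this last inequality has probability at most $Cu^{-40}$. Note that $d_T(q)\le u^4$ and $h\le2u$.

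If $q\le T/2$, then $|G_q|\le2u^5$ and $f_T(q+j)\le f_{T-q}(j)+u$. So the walk $(G_{q+j}-G_q)_{j\le T-q}$ satisfies the event in \eqref{eq:G+}, with length $T-q$ and $z=C_\alpha u^5$. This event is independent of $\CH_q$.

If $q>T/2$, then $|G_T-G_{q-1}|\le4u^5$, and $f_T(j)\le f_{q-1}(j)+2u$ for $j<q$. So the walk $(G_j)_{j\le q-1}$ satisfies the event in \eqref{eq:G+}, with length $q-1\ge T/4$ and $z=C_\alpha u^5$. This event belongs to $\CH_{q-1}$.

In both cases the two probability bounds multiply, and the pair $(h,q)$ contributes probability at most $C_\alpha xu^{-25}T^{-3/2}$. Part (a) follows, since
$$\sum_{h\ge2}\sum_{q\le T}(h+1)\big(h-1+f_T(q)\big)^{-25}\le C .$$

\vskip2mm
\noindent{\bf Part (b).} The event in \eqref{eq:G-} is contained in $\CE(x,2)$. By part (a), its intersection with $\{H>h_0\}$ has probability at most $Ch_0^{-1}xT^{-3/2}$. We take $h_0$ large and subtract.

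The defining properties of a controlled walk are preserved by conditioning on $\CH_0$, so the conditional statements follow as well. \qed

\subsection*{Proof of \eqref{eq:sb1}--\eqref{eq:sb3}}

We start with the symmetrization argument used in \cite{RV}. Let $\bar\xi$ be the difference of two independent copies of $\xi$. We have $|\BE e^{\ii t\xi}|\le\exp(-\frac12\BE(1-\cos t\bar\xi))$ and $1-\cos2\pi t\ge8\dist(t,\mathbb Z)^2$. Also, $|\bar\xi|$ lies in a fixed compact subset of $(0,\infty)$ with positive probability.

Let $x\in\mathbb R^d$ have independent coordinates distributed as $\xi$, where $n/2\le d\le n$. If $v$ lies in an unstructured subspace and $|v|\le e^{\sqrt n}$, it follows that
\begin{equation}\label{eq:char}
|\BE e^{\ii\langle v,x\rangle}|\le\exp\big(-4\,\BE\dist(\bar\xi v/2\pi,\mathbb Z^d)^2\big)\le e^{-c\min(|v|^2,n)} .
\end{equation}
Let $V$ be the projection of $x$ onto an unstructured subspace of dimension $r\in\{1,2\}$. By \eqref{eq:char} and Esseen's first inequality,
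\begin{equation}\label{eq:V}
\BP[|V|\le u]\le Cu^r\qquad(u\ge\tau).
\end{equation}

For $n/2<i<n$, choose a plane in $\ker M_{i-1,i+1}$. After padding with zeros, it lies in $\ker M_{i-1,n}$. So $ka_i\ge|V|^2$, where $V$ is the projection of row $i$ onto this plane, and \eqref{eq:sb1} follows from \eqref{eq:V}. For $i\le n/2$, \eqref{eq:sb1} follows from \eqref{eq:a}, which gives $\BP_{i-1}[a_i<1/2]\le2e^{-cn}\le\tau$.

For $i=n$ we have $a_n=S^2$, where $S=\langle v,x_{n,n}\rangle$ and $v$ is a unit vector spanning $\ker M_{n-1,n}$. So \eqref{eq:sb2} is the case $r=1$ of \eqref{eq:V}.

For \eqref{eq:sb3} we may assume that $\tau\le u\le1$. Choose a constant $b$ so large that
$$\Lambda(t):=(1-t^2)\Big(\frac{\sin bt}{bt}\Big)^4$$
has positive integral. This function is at most $\BI_{[-1,1]}$, and its Fourier transform $\widehat\Lambda$ is bounded and supported in $[-4b,4b]$.

Flatness gives $\max_jv_j^2\le Cn^{-1/4}$. Hence the conditional characteristic function $\varphi$ of $S$ tends to $e^{-t^2/2}$ on compact sets, uniformly in $v$. Together with \eqref{eq:char}, this shows that
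$$\int_{|t|\le4b/\tau}|\varphi(t)-e^{-t^2/2}|\,dt=o(1).$$
Let $\phi$ be the standard gaussian density. By Fourier inversion,
$$\BP_{n-1}[|S|\le u]\ge\BE_{n-1}\Lambda(S/u)=\frac u{2\pi}\int\widehat\Lambda(ut)\varphi(t)\,dt=u\Big(\int\Lambda(t)\phi(ut)\,dt+o(1)\Big).$$
Since $\Lambda(t)(\phi(ut)-\phi(u))\ge0$ for all $t$, the last integral is at least $\phi(1)\int\Lambda>0$. This proves \eqref{eq:sb3}. \qed

\end{document}
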